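\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ah}{\overline{a}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pot}{L^2_{\mathrm{pot}}(\Omega)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Homogenization with divergence-free drift]{A short proof of homogenization and large-scale regularity with divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Fehrman on elliptic equations with a stationary, ergodic, divergence-free drift whose stream matrix is $L^{d\vee(2+\delta)}$-integrable: the quenched $H^1$-convergence of the two-scale expansion, the large-scale $C^{1,\alpha}$-estimate, and the first-order Liouville theorem. The critical exponent is included. Rellich's theorem replaces the flux correctors, and a comparison with corrected affine functions replaces the quantitative estimate of the homogenization error.
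\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the results of Fehrman \cite{Feh} on the equation
\begin{equation}\label{eq:drift}
-\nabla\cdot a(x/\ve)\nabla u^\ve+\ve^{-1}b(x/\ve)\cdot\nabla u^\ve=f\ \text{ in }U,\qquad u^\ve=g\ \text{ on }\partial U,
\end{equation}
in dimension $d\geq2$, where $a$ is a random elliptic matrix and $b$ is a random incompressible drift. The environment is a probability space $(\Omega,\mathcal F,\mathbb P)$ with a jointly measurable, measure preserving, ergodic group $\{\tau_x\}_{x\in\R^d}$. For a random variable $F$ we write $F^\ve(x)=F(\tau_{x/\ve}\omega)$, and we call $F^1$ its realization. Repeated indices are summed, and matrices carry the operator norm.

Let $a=A^1$ and $s=S^1$ be the realizations of two random matrices. We fix $\delta\in(0,1)$, set $q=d\vee(2+\delta)$, and make the following assumptions throughout:
\begin{equation}\label{eq:assume}
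\begin{gathered}
A\in L^\infty(\Omega;\R^{d\times d}),\qquad A\xi\cdot\xi\geq\lambda\abs{\xi}^2\ \text{ for some $\lambda>0$ and all }\xi\in\R^d,\\
S=-S^t\in L^q(\Omega;\R^{d\times d}),\qquad b_i=\partial_ks_{ik}\in L^2_\loc(\R^d)\ \text{ almost surely.}
\end{gathered}
\end{equation}
The condition $b\in L^2_\loc$ gives a meaning to $b\cdot\nabla u$ for $u\in H^1$. It is implicit in \cite{Feh}, where the well-posedness of \eqref{eq:drift} is proved for $s\in H^1(U)$. We use it only for the uniqueness in Proposition~\ref{prop:wp}, so it may be replaced by that uniqueness. No choice of gauge for $S$ is needed.

With $M=A+S$, equation \eqref{eq:drift} reads
\begin{equation}\label{eq:main}
-\nabla\cdot M^\ve\nabla u^\ve=f\ \text{ in }U,\qquad u^\ve=g\ \text{ on }\partial U.
\end{equation}
A solution always means an $H^1$-function that satisfies the equation against smooth, compactly supported test functions. The correctors $\phi_i$ have stationary, mean zero, square integrable gradients $\nabla\phi_i=\Phi_i^1$, and they satisfy
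\[
-\nabla\cdot(a+s)(e_i+\nabla\phi_i)=0\ \text{ in }\R^d,\qquad\fint_{B_1}\phi_i=0.
\]
We write $\phi_\xi=\xi_i\phi_i$ and $\phi_\xi^\ve(x)=\ve\phi_\xi(x/\ve)$, with the factor $\ve$ included. The homogenized matrix is given by $\ah e_i=\E[M(e_i+\Phi_i)]$, and the homogenized problem is
\begin{equation}\label{eq:hom}
-\nabla\cdot\ah\nabla v=f\ \text{ in }U,\qquad v=g\ \text{ on }\partial U.
\end{equation}
The first theorem is \cite[Theorem~3.3]{Feh}. (Numbers refer to the 2020 preprint.)

\begin{thm*}[cf.\ Theorem~\ref{thm:hom} below]
Let $\alpha\in(0,1)$. Almost surely, for every bounded $C^{2,\alpha}$-domain $U$ and all data $f\in C^\alpha(\overline U)$ and $g\in C^{2,\alpha}(\partial U)$, the problems \eqref{eq:main} and \eqref{eq:hom} are uniquely solvable and
\[
\lim_{\ve\to0}\norm{u^\ve-v-\phi_i^\ve\partial_iv}_{H^1(U)}=0.
\]
\end{thm*}

The difficulty is that $M$ is unbounded, and that for $d\geq3$ its integrability is critical for the embedding
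\[
H^1\subseteq L^{2_*},\qquad \frac1{2_*}=\frac12-\frac1q .
\]
In \cite{Feh} the residual of the two-scale expansion is written in divergence form by means of flux correctors. These are constructed with Calder\'on--Zygmund estimates on the probability space, and both kinds of corrector are then shown to be sublinear in critical norms. We leave the residual as it is. The embedding is not compact, but the ergodic theorem makes $\abs{M^\ve}^q$ uniformly integrable, and this is enough for Rellich's theorem to apply (Proposition~\ref{prop:ergodic}). Of the correctors we then need only existence and the weak convergence $\phi_i^\ve\rightharpoonup0$. In particular, we need no energy identity for them.

The other two theorems, \cite[Theorems~4.6 and~5.2]{Feh}, concern solutions of
\begin{equation}\label{eq:harm}
-\nabla\cdot(a+s)\nabla u=0.
\end{equation}
The regularity estimate is stated in terms of the excess\footnote{In \cite{Feh} the factor $R^{-2\alpha}$ is written both in the definition of the excess and in the estimate. It is to be counted once, as in the proof given there. Counted twice, the estimate would fail for $\alpha>1/2$ already for the harmonic function $x_1x_2$.}
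\[
\Exc(u;R)=\inf_{\xi\in\R^d}\fint_{B_R}\abs{\nabla u-\xi-\nabla\phi_\xi}^2.
\]

\begin{thm*}[cf.\ Theorem~\ref{thm:reg} below]
For each $\alpha\in(0,1)$ there are a deterministic constant $c$ and an almost surely finite random radius $R_0$ such that, whenever $R_0<R_1<R_2$ and $u$ solves \eqref{eq:harm} in $B_{R_2}$,
\[
R_1^{-2\alpha}\Exc(u;R_1)\leq cR_2^{-2\alpha}\Exc(u;R_2).
\]
\end{thm*}

\begin{thm*}[cf.\ Theorem~\ref{thm:liouville} below]
Almost surely, if $u\in H^1_\loc(\R^d)$ solves \eqref{eq:harm} in $\R^d$ and $(\fint_{B_R}\abs{u}^{2_*})^{1/2_*}=o(R^{1+\alpha})$ as $R\to\infty$ for some $\alpha\in(0,1)$, then $u-\xi\cdot x-\phi_\xi$ is constant for some $\xi\in\R^d$.
\end{thm*}

For these we do not use the two-scale expansion at all. If $u^\ve$ is a solution, then so is $u^\ve-\xi\cdot x-\phi^\ve_\xi$, and we apply the Caccioppoli inequality to this difference. The one estimate that results does two jobs. On shrinking balls it identifies the equation satisfied by a weak limit of $u^\ve$. On a fixed ball it transfers the regularity of that limit back to $u^\ve$. This replaces the smoothing of boundary data on spheres, the Dirichlet-to-Neumann estimates, and the $W^{1,p}$-theory used in \cite[Section~4]{Feh}. Since the argument is by compactness, it does not give the explicit criterion for $R_0$ in terms of the correctors and flux correctors that is found in \cite[Proposition~4.5]{Feh}.

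\subsection{The organization of the paper}
Section~\ref{sec:cor} contains the probabilistic input and the construction of the correctors. The remaining arguments are deterministic. The homogenization theorem is proved in Section~\ref{sec:hom}, the regularity estimate in Section~\ref{sec:reg}, and the Liouville theorem in Section~\ref{sec:liouville}. Apart from textbook analysis, we quote only the ergodic theorem and the regularity theory of constant-coefficient equations.

\subsection{Overview of the literature}
The qualitative theory for bounded coefficients is due to Papanicolaou and Varadhan \cite{PV} and Kozlov; see Jikov, Kozlov, and Oleinik \cite{JKO}. Osada \cite{Osa} treated bounded stream matrices. Unbounded ones were considered by Oelschl\"ager \cite{Oel} and by Avellaneda and Majda \cite{AM}, who introduced the exponent $d\vee(2+\delta)$. Fannjiang and Papanicolaou \cite{FP} and Fannjiang \cite{Fan} used variational principles to treat square integrable stream matrices, and \cite{Fan} includes two-term asymptotics for the boundary value problem. The published version of \cite{Feh} also proves weak convergence under square integrability, which we do not address here. For random walks, see Kozma and T\'oth \cite{KT} and T\'oth \cite{Tot}. Recently Lau \cite{Lau} proved quenched homogenization in negative Sobolev norms by coarse-graining, under a condition that covers stream matrices with more than $d$ moments.

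Our proofs combine ideas with a long history. Truncating the stream matrix to construct solutions, and truncating the solution to prove uniqueness, are standard devices; see \cite{Feh} and Zhikov \cite{Zhi}, who also shows that uniqueness can fail for rough drifts. For bounded coefficients, measuring the flux in $H^{-1}$ instead of introducing a flux corrector is familiar from Armstrong, Kuusi, and Mourrat \cite[Chapter~1]{AKM}. The compactness method for regularity is that of Avellaneda and Lin \cite{AL}. Josien and Otto \cite[Proposition~2.1]{JO} give a related compactness argument for bounded coefficients, based on flux correctors and adjoint correctors. Comparison with corrected affine functions goes back to Murat and Tartar \cite{MT}, and identifying a limit at its Lebesgue points is in the spirit of the blow-up method of Fonseca and M\"uller \cite{FM}.

The intrinsic excess, its iteration, and the deduction of the Liouville theorem come from Gloria, Neukamm, and Otto \cite{GNO}. They were adapted to unbounded coefficients by Bella, Fehrman, and Otto \cite{BFO} and in \cite{Feh}, and we follow those papers in these last steps. Our contribution is the observation that Propositions~\ref{prop:ergodic} and~\ref{prop:compact} suffice for all three theorems at the critical exponent.

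\section{The homogenization corrector}\label{sec:cor}

In this section, we collect what is needed from probability. We use the ergodic theorem in the following form \cite[Theorem~7.2]{JKO}: if $p\in[1,\infty)$ and $F\in L^p(\Omega)$, then almost surely, for every bounded open set $V$,
\[
F^\ve\rightharpoonup\E[F]\quad\text{weakly in }L^p(V)\text{ as }\ve\to0.
\]
Proposition~\ref{prop:ergodic} allows the test function to vary with $\ve$. Proposition~\ref{prop:cor} constructs the correctors, and Proposition~\ref{prop:sub} shows that they are sublinear.

\begin{prop}\label{prop:ergodic}
Let $p,p'\in(1,\infty)$ be conjugate exponents and let $F\in L^p(\Omega)$. Almost surely, the following holds for every bounded open set $V$ and along every sequence $\ve\to0$. If $\psi^\ve$ is bounded in $L^{p'}(V)$ and converges to $\psi$ in $L^1(V)$, then
\[
\int_VF^\ve\psi^\ve\to\E[F]\int_V\psi.
\]
\end{prop}

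\begin{proof}
Since $\psi\in L^{p'}(V)$ by Fatou's lemma, we have $\int_VF^\ve\psi\to\E[F]\int_V\psi$. For $K\in\N$,
\[
\Big|\int_VF^\ve(\psi^\ve-\psi)\Big|\leq K\norm{\psi^\ve-\psi}_{L^1(V)}+\Big(\int_V\abs{F^\ve}^p\mathbf 1_{\{\abs{F^\ve}>K\}}\Big)^{1/p}\norm{\psi^\ve-\psi}_{L^{p'}(V)}.
\]
By the ergodic theorem, the upper limit of the right side is at most $c\,\E[\abs{F}^p\mathbf 1_{\{\abs F>K\}}]^{1/p}$, with $c$ independent of $K$. Let $K\to\infty$.
\end{proof}

Suppose that $V$ is a bounded Lipschitz domain and that $w^\ve\rightharpoonup w$ in $H^1(V)$. Then $w^\ve$ is bounded in $L^{2_*}(V)$ and converges in $L^2(V)$. The exponents $q/2$ and $2_*/2$ are conjugate, so Proposition~\ref{prop:ergodic} with $F=\abs M^2$ and $\psi^\ve=(w^\ve)^2$ gives
\begin{equation}\label{eq:rellich}
\int_V\abs{M^\ve}^2(w^\ve)^2\to\E[\abs M^2]\int_Vw^2.
\end{equation}

Let $\pot$ be the closed subspace of $L^2(\Omega;\R^d)$ consisting of the mean zero fields whose realizations are almost surely curl-free. Let $p_0\in(1,2)$ be the exponent conjugate to $2_*$, so that $1/p_0=1/2+1/q$.

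\begin{prop}\label{prop:cor}
There are $\Phi_1,\dots,\Phi_d\in\pot$ such that the fluxes $Q_i=M(e_i+\Phi_i)\in L^{p_0}(\Omega;\R^d)$ have almost surely divergence-free realizations, and such that the matrix defined by $\ah e_i=\E[Q_i]$ satisfies $\ah\xi\cdot\xi\geq\lambda\abs\xi^2$ for all $\xi\in\R^d$.
\end{prop}

\begin{proof}
Let $M_n=A+S\mathbf 1_{\{\abs S\leq n\}}$. The Lax--Milgram theorem gives $\Phi_{i,n}\in\pot$ for which $Q_{i,n}=M_n(e_i+\Phi_{i,n})$ is orthogonal to $\pot$, and $\lambda\norm{\Phi_{i,n}}_{L^2}\leq\norm{M_ne_i}_{L^2}$. As $M_n\to M$ in $L^2$, along a subsequence we have $\Phi_{i,n}\rightharpoonup\Phi_i$ in $\pot$, and hence $Q_{i,n}\rightharpoonup Q_i$ in $L^1$. The bound for $\ah$ follows by passing to the limit in
\[
\E[\xi_iQ_{i,n}]\cdot\xi=\E\big[M_n(\xi+\xi_i\Phi_{i,n})\cdot(\xi+\xi_j\Phi_{j,n})\big]\geq\lambda\E\big[\abs{\xi+\xi_i\Phi_{i,n}}^2\big]\geq\lambda\abs\xi^2.
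\]
For $G\in L^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^d)$, the field $\Psi(\omega)=\int G(\tau_{-y}\omega)\nabla\psi(y)\,dy$ is bounded, has mean zero, and has realization $\nabla(G^1*\psi)$. So $\Psi\in\pot$, and by stationarity
\[
0=\lim_{n}\E[Q_{i,n}\cdot\Psi]=\E[Q_i\cdot\Psi]=\E\Big[G\int Q_i^1\cdot\nabla\psi\Big].
\]
Letting $G$ vary, and $\psi$ range over a countable dense family, shows that $\nabla\cdot Q_i^1=0$ almost surely.
\end{proof}

The $\Phi_i$ are unique (Remark~\ref{rem:unique}), although none of the proofs depends on this. The correctors $\phi_i$ are obtained from them by integration, as in the next statement.

\begin{prop}\label{prop:sub}
Let $\Phi\in\pot$, let $\phi\in H^1_\loc(\R^d)$ satisfy $\nabla\phi=\Phi^1$ and $\fint_{B_1}\phi=0$, and let $\phi^\ve=\ve\phi(\cdot/\ve)$. Almost surely, $\phi^\ve\rightharpoonup0$ in $H^1(B)$ for every ball $B$.
\end{prop}

\begin{proof}
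The ergodic theorem gives $\nabla\phi^\ve=\Phi^\ve\rightharpoonup0$ in $L^2_\loc$. By the Poincar\'e inequality it remains to show that $\fint_{B_1}\phi^\ve\to0$. With $R=1/\ve$,
\[
\fint_{B_1}\phi^\ve=\frac1R\fint_{B_1}\big(\phi(Rx)-\phi(x)\big)\,dx=\frac1R\int_1^R\Big(\fint_{B_1}x\cdot\Phi^{1/t}(x)\,dx\Big)dt,
\]
and the inner average tends to zero as $t\to\infty$.
\end{proof}

From now on $\omega$ is fixed in an event of full probability on which \eqref{eq:assume} holds for the realizations, $\nabla\cdot Q_i^1=0$, and $\phi_i^\ve\rightharpoonup0$. We also require that the ergodic theorem hold for $\abs M^q$, $\abs{M-\ah}^2$, and $\abs{\Phi_i}^2$, and that Proposition~\ref{prop:ergodic} hold for $\abs M^2$ and for the components of $Q_i-\ah e_i$. This event does not depend on $U$, $f$, $g$, or $\alpha$.

\section{Quenched stochastic homogenization}\label{sec:hom}

In this section, we establish the energy inequality in Proposition~\ref{prop:wp} and apply it to the two-scale expansion in Theorem~\ref{thm:hom}. We give $H^{-1}(V)$ the norm dual to $\norm{\nabla\,\cdot\,}_{L^2(V)}$, and we note that $L^{p_0}(V)\subseteq H^{-1}(V)$ by the Sobolev inequality.

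\begin{prop}\label{prop:wp}
Let $V$ be bounded and open, let $\ve>0$, and let $h\in H^{-1}(V)$. The equation $-\nabla\cdot M^\ve\nabla z=h$ has exactly one solution $z\in H^1_0(V)$, and this solution satisfies
\begin{equation}\label{eq:energy}
\lambda\int_V\abs{\nabla z}^2\leq\langle h,z\rangle.
\end{equation}
\end{prop}

\begin{proof}
By scaling we may take $\ve=1$. If $s$ is replaced by $s\mathbf 1_{\{\abs s\leq n\}}$, the Lax--Milgram theorem gives solutions $z_n$ that satisfy \eqref{eq:energy}. The truncated matrices converge in $L^2(V)$, so any weak limit point of $z_n$ solves the equation and satisfies \eqref{eq:energy}.

For uniqueness, let $z\in H^1_0(V)$ be a solution with $h=0$. For $y,\psi\in C_c^\infty(V)$, skew-symmetry gives $\int s\nabla y\cdot\nabla\psi=\int(b\cdot\nabla y)\psi$. Since $s,b\in L^2(V)$, this also holds for $y=z$. Thus
\[
\int_Va\nabla z\cdot\nabla\psi+\int_V(b\cdot\nabla z)\psi=0.
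\]
As $b\cdot\nabla z\in L^1(V)$, uniformly bounded approximation extends this identity to all bounded $\psi\in H^1_0(V)$. Take $\psi=T(z)$, where $T(t)=(t\wedge n)\vee(-n)$. Then $T(z)\nabla z$ is the gradient of $\int_0^zT\in H^1_0(V)$, and $b\in L^2(V)$ is divergence-free, so the second integral vanishes. Hence $\nabla z=0$ almost everywhere on $\{\abs z<n\}$ for every $n$, and $z=0$.
\end{proof}

\begin{thm}\label{thm:hom}
Let $\alpha\in(0,1)$, let $U$ be a bounded $C^{2,\alpha}$-domain, and let $f\in C^\alpha(\overline U)$ and $g\in C^{2,\alpha}(\partial U)$. Then \eqref{eq:main} and \eqref{eq:hom} have unique solutions $u^\ve,v\in H^1(U)$, and
\[
\lim_{\ve\to0}\norm{u^\ve-v-\phi_i^\ve\partial_iv}_{H^1(U)}=0.
\]
\end{thm}

\begin{proof}
Since $\ah$ is constant and elliptic, \eqref{eq:hom} has a unique solution, and $v\in C^{2,\alpha}(\overline U)$ by Schauder theory \cite[Theorem~6.14]{GT}. Problem \eqref{eq:main} asks that $u^\ve-v\in H^1_0(U)$ solve the equation of Proposition~\ref{prop:wp} with $h=\nabla\cdot(M^\ve-\ah)\nabla v$, so it too has a unique solution.

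Fix $\eta\in C_c^\infty(U;[0,1])$, and put $\zeta_i=\eta\partial_iv$ and $w^\ve=u^\ve-v-\phi_i^\ve\zeta_i\in H^1_0(U)$. By the product rule,
\[
M^\ve\nabla(v+\phi_i^\ve\zeta_i)-\ah\nabla v=(1-\eta)(M^\ve-\ah)\nabla v+\phi_i^\ve M^\ve\nabla\zeta_i+\zeta_i(Q_i^\ve-\ah e_i).
\]
Take the divergence and use $\nabla\cdot Q_i^\ve=0$. This gives
\[
-\nabla\cdot M^\ve\nabla w^\ve=\nabla\cdot\big[(1-\eta)(M^\ve-\ah)\nabla v+\phi_i^\ve M^\ve\nabla\zeta_i\big]+r^\ve,\qquad r^\ve=(Q_i^\ve-\ah e_i)\cdot\nabla\zeta_i.
\]
The bracket lies in $L^2(U)$ and $r^\ve$ lies in $L^{p_0}(U)$, so Proposition~\ref{prop:wp} yields
\begin{equation}\label{eq:three}
\lambda\norm{\nabla w^\ve}_{L^2}\leq\norm{(1-\eta)(M^\ve-\ah)\nabla v}_{L^2}+\norm{\phi_i^\ve M^\ve\nabla\zeta_i}_{L^2}+\norm{r^\ve}_{H^{-1}}.
\end{equation}

By the ergodic theorem, the upper limit of the first term on the right is at most $c\norm{(1-\eta)\nabla v}_{L^2}$, with $c$ independent of $\eta$. The second term tends to zero by \eqref{eq:rellich}, because $\phi_i^\ve\rightharpoonup0$ in $H^1(U)$.

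The third term also tends to zero. Indeed, choose $z^\ve\in H^1_0(U)$ with $\norm{\nabla z^\ve}_{L^2}\leq1$ and $\int_Ur^\ve z^\ve=\norm{r^\ve}_{H^{-1}}$. Every sequence $\ve\to0$ has a subsequence along which $z^\ve\nabla\zeta_i$ converges in $L^1(U)$ and stays bounded in $L^{2_*}(U)$. Along this subsequence $\int_Ur^\ve z^\ve\to0$, by Proposition~\ref{prop:ergodic} applied to the mean zero field $Q_i-\ah e_i\in L^{p_0}$.

Finally, $u^\ve-v-\phi_i^\ve\partial_iv=w^\ve-\phi_i^\ve(1-\eta)\partial_iv$. Here $\phi_i^\ve\to0$ in $L^2(U)$ and $\abs{\nabla\phi_i^\ve}^2\rightharpoonup\E[\abs{\Phi_i}^2]$ in $L^1(U)$. Together with \eqref{eq:three} and the Poincar\'e inequality, this shows that
\[
\limsup_{\ve\to0}\norm{u^\ve-v-\phi_i^\ve\partial_iv}_{H^1(U)}\leq c\norm{(1-\eta)\nabla v}_{L^2(U)},
\]
with $c$ independent of $\eta$. Letting $\eta\uparrow1$ completes the proof.
\end{proof}

\section{The large-scale regularity estimate}\label{sec:reg}

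In this section, we prove the decay of the excess. Proposition~\ref{prop:cacc} is the Caccioppoli inequality. Proposition~\ref{prop:compact} applies it to the difference between a solution and a corrected affine function, and Theorem~\ref{thm:reg} follows by compactness.

\begin{prop}\label{prop:cacc}
There is $c=c(d,\lambda)$ such that, for all $\ve,r>0$ and $x\in\R^d$, every solution $w\in H^1(B_{2r}(x))$ of $-\nabla\cdot M^\ve\nabla w=0$ satisfies
\[
\fint_{B_r(x)}\abs{\nabla w}^2\leq\frac c{r^2}\fint_{B_{2r}(x)}\abs{M^\ve}^2w^2.
\]
\end{prop}

\begin{proof}
Take $\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $\abs{\nabla\eta}\leq2/r$, and let $z=\eta w$. For $\psi\in C_c^\infty(B_{2r}(x))$, testing the equation with $\eta\psi$ gives
\[
\int M^\ve\nabla z\cdot\nabla\psi=\int w\,M^\ve\nabla\eta\cdot\nabla\psi-\int\psi\,M^\ve\nabla w\cdot\nabla\eta.
\]
Since $wM^\ve\in L^2$ and $M^\ve\nabla w\in L^{p_0}$, the right side is a continuous functional of $\psi\in H^1_0(B_{2r}(x))$. So \eqref{eq:energy} applies. With $z\nabla w=w\nabla z-w^2\nabla\eta$, it gives
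\[
\lambda\int\abs{\nabla z}^2\leq2\int\abs{M^\ve}\abs w\abs{\nabla\eta}\abs{\nabla z}+\int\abs{M^\ve}w^2\abs{\nabla\eta}^2.
\]
The claim follows from Young's inequality and $\abs{M^\ve}\geq\lambda$.
\end{proof}

\begin{prop}\label{prop:compact}
There is a deterministic constant $c_0$ with the following property. Along a sequence $\ve\to0$, let $u^\ve$ solve $-\nabla\cdot M^\ve\nabla u^\ve=0$ in $B_1$, and let $u^\ve\rightharpoonup u$ in $H^1(B_1)$. Then, for every ball $B_{2r}(x)\subseteq B_1$ and every $\xi\in\R^d$,
\begin{equation}\label{eq:compare}
\limsup_{\ve\to0}\fint_{B_r(x)}\abs{\nabla u^\ve-\xi-\nabla\phi_\xi^\ve}^2\leq c_0\fint_{B_{2r}(x)}\abs{\nabla u-\xi}^2.
\end{equation}
Moreover, $-\nabla\cdot\ah\nabla u=0$ in $B_1$.
\end{prop}

\begin{proof}
Let $\ell$ be the affine function with gradient $\xi$ and the same mean as $u$ on $B_{2r}(x)$. Then $w^\ve=u^\ve-\ell-\phi_\xi^\ve$ solves the same equation as $u^\ve$, and $w^\ve\rightharpoonup u-\ell$ in $H^1(B_1)$. By Proposition~\ref{prop:cacc} and \eqref{eq:rellich},
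\[
\limsup_{\ve\to0}\fint_{B_r(x)}\abs{\nabla w^\ve}^2\leq\frac{c\,\E[\abs M^2]}{r^2}\fint_{B_{2r}(x)}(u-\ell)^2,
\]
and the Poincar\'e inequality gives \eqref{eq:compare}.

The fluxes $M^\ve\nabla u^\ve$ are bounded in $L^{p_0}(B_1)$, so along a subsequence they converge weakly to a divergence-free field $J$. Then $M^\ve\nabla w^\ve=M^\ve\nabla u^\ve-\xi_iQ_i^\ve\rightharpoonup J-\ah\xi$. By the Cauchy--Schwarz inequality and \eqref{eq:compare},
\[
\Big|\fint_{B_r(x)}J-\ah\xi\Big|^2=\lim_{\ve\to0}\Big|\fint_{B_r(x)}M^\ve\nabla w^\ve\Big|^2\leq c_0\,\E[\abs M^2]\fint_{B_{2r}(x)}\abs{\nabla u-\xi}^2.
\]
This holds for every $\xi$ and every ball $B_{2r}(x)\subseteq B_1$. Take $\xi=\nabla u(x)$ and let $r\to0$. The Lebesgue differentiation theorem gives $J(x)=\ah\nabla u(x)$ for almost every $x$, so $\ah\nabla u$ is divergence-free.
\end{proof}

\begin{remark}\label{rem:unique}
Let $\tilde\Phi_i\in\pot$ be another solution of the corrector equation, with primitive $\tilde\phi_i$. By Proposition~\ref{prop:sub}, the solutions $x_i+\tilde\phi_i^\ve$ almost surely converge weakly to $x_i$. Then \eqref{eq:compare} with $\xi=e_i$ and the ergodic theorem give $\E[\abs{\tilde\Phi_i-\Phi_i}^2]=0$. So our correctors and our matrix $\ah$ are those of \cite{Feh}.
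\end{remark}

\begin{thm}\label{thm:reg}
For each $\alpha\in(0,1)$ there are a deterministic constant $c$ and a finite radius $R_0=R_0(\omega,\alpha)$ such that, whenever $R_0<R_1<R_2$ and $u\in H^1(B_{R_2})$ solves \eqref{eq:harm} in $B_{R_2}$,
\[
R_1^{-2\alpha}\Exc(u;R_1)\leq cR_2^{-2\alpha}\Exc(u;R_2).
\]
\end{thm}

\begin{proof}
By interior regularity for constant coefficients, there is $c_1=c_1(d,\ah)$ such that every $\ah$-harmonic function $v\in H^1(B_1)$ satisfies $\sup_{B_{1/2}}\abs{\nabla^2v}^2\leq c_1\fint_{B_1}\abs{\nabla v}^2$. Fix a deterministic $\theta\in(0,1/4)$ with $4c_0c_1\theta^2<\theta^{2\alpha}$. We claim that there is a finite $R_0$ such that, for all $R>R_0$, every solution $u\in H^1(B_R)$ of \eqref{eq:harm} satisfies
\begin{equation}\label{eq:step}
\Exc(u;\theta R)\leq\theta^{2\alpha}\fint_{B_R}\abs{\nabla u}^2.
\end{equation}

Suppose not, and rescale the counterexamples with $\ve=1/R$. Along a sequence $\ve\to0$ we obtain mean zero solutions $u^\ve$ of $-\nabla\cdot M^\ve\nabla u^\ve=0$ in $B_1$ with
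\begin{equation}\label{eq:bad}
\fint_{B_1}\abs{\nabla u^\ve}^2=1\qquad\text{and}\qquad\inf_{\xi\in\R^d}\fint_{B_\theta}\abs{\nabla u^\ve-\xi-\nabla\phi_\xi^\ve}^2>\theta^{2\alpha}.
\end{equation}
A subsequence converges weakly in $H^1(B_1)$ to some $v$ with $\fint_{B_1}\abs{\nabla v}^2\leq1$. By Proposition~\ref{prop:compact}, $v$ is $\ah$-harmonic, and \eqref{eq:compare} with $\xi=\nabla v(0)$ gives
\[
\theta^{2\alpha}\leq c_0\fint_{B_{2\theta}}\abs{\nabla v-\nabla v(0)}^2\leq4c_0c_1\theta^2.
\]
This contradicts the choice of $\theta$ and proves the claim.

Applying \eqref{eq:step} to the solutions $u-\xi\cdot x-\phi_\xi$, which all have the same excess, and minimizing over $\xi$, we get $\Exc(u;\theta R)\leq\theta^{2\alpha}\Exc(u;R)$ for $R_0<R\leq R_2$. Let $k\geq0$ be the integer with $\theta^{k+1}R_2<R_1\leq\theta^kR_2$. Then
\[
\Exc(u;R_1)\leq\theta^{-d}\Exc(u;\theta^kR_2)\leq\theta^{2\alpha k-d}\Exc(u;R_2)\leq\theta^{-d-2\alpha}(R_1/R_2)^{2\alpha}\Exc(u;R_2).\qedhere
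\]
\end{proof}

\begin{remark}
The radius may be taken to be a random variable. Let $R_0$ be the smallest admissible value in $[1,\infty)$ for the claim \eqref{eq:step}. For $t\geq1$, the event $\{R_0>t\}$ is the projection onto $\Omega$ of the set of $(\omega,\ve,u^\ve)\in\Omega\times(0,1/t)\times H^1(B_1)$ for which $u^\ve$ is a solution satisfying \eqref{eq:bad}. This set is product measurable, since countably many test functions and vectors $\xi$ suffice to describe it. Its projection therefore belongs to the completion of $\mathcal F$, by the measurable projection theorem \cite[Theorem~III.23]{CV}.
\end{remark}

\section{The Liouville theorem}\label{sec:liouville}

In this section, we combine Proposition~\ref{prop:cacc} and Theorem~\ref{thm:reg} to classify the subquadratic entire solutions.

\begin{thm}\label{thm:liouville}
Let $u\in H^1_\loc(\R^d)$ solve \eqref{eq:harm} in $\R^d$, and suppose that, for some $\alpha\in(0,1)$,
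\[
\lim_{R\to\infty}R^{-1-\alpha}\Big(\fint_{B_R}\abs u^{2_*}\Big)^{1/2_*}=0.
\]
Then $u-\xi\cdot x-\phi_\xi$ is constant for some $\xi\in\R^d$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cacc} with $\ve=1$, H\"older's inequality, and the ergodic theorem, as $R\to\infty$,
\[
\Exc(u;R)\leq\fint_{B_R}\abs{\nabla u}^2\leq\frac c{R^2}\Big(\fint_{B_{2R}}\abs{a+s}^q\Big)^{2/q}\Big(\fint_{B_{2R}}\abs u^{2_*}\Big)^{2/2_*}=o(R^{2\alpha}).
\]
Letting $R_2\to\infty$ in Theorem~\ref{thm:reg} shows that $\Exc(u;R)=0$ for every $R>R_0$. The excess is a squared distance to a finite-dimensional space, so the infimum is attained. The sets $\{\xi\in\R^d:\nabla u=\xi+\nabla\phi_\xi\text{ in }B_R\}$ are therefore nonempty affine subspaces of $\R^d$, and they decrease with $R$. Such a family is eventually constant, so one vector $\xi$ belongs to all of them.
\end{proof}

\end{document}
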